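# Tropical weighted $b$-Hurwitz numbers: correspondence, polynomiality, reciprocity and wall-crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn, O'Callaghan and Wahl expressed the weighted double Hurwitz numbers of hypergeometric $\tau$-functions as counts of tropical covers. We extend their correspondence theorem from Schur functions to Jack functions, for every weight $G$ and every value of the Jack parameter. The vertex multiplicities are explicit but are no longer polynomials. We prove nevertheless that all weighted double $b$-Hurwitz numbers are polynomial on the closed chambers of the resonance arrangement. We also determine the exact degree and prove a reciprocity law and a wall-crossing formula in all genera.

## 1. Introduction

### 1.1 The numbers

Let $b$ be an indeterminate and $\alpha=1+b$. Let $J_\lambda$ be the Jack function with parameter $\alpha$, written in power sums, and let $j_\lambda$ be its squared norm. The box in row $i$ and column $j$ has content $c(\square)=\alpha(j-1)-(i-1)$. For $G(z)=\exp\sum_{k\ge1}A_kz^k$ put
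$$\tau=\sum_\lambda\frac{J_\lambda(p)J_\lambda(q)}{j_\lambda}\prod_{\square\in\lambda}G\big(\hbar\,(c(\square)+sb)\big).$$
For $s=0$ this is the series of Chapuy and Dołęga [CD]. The auxiliary shift $s$ is needed only to state the reciprocity law.

Let $X_n=\{x\in(\mathbb Z\setminus 0)^n:\sum x_i=0\}$. For $d>0$ put $t_d=q_d$ and $t_{-d}=p_d$, and write $t_x=\prod t_{x_i}$. Define $H^G_g(x)$, for $g\in\frac12\mathbb Z$, by
$$\alpha\log\tau=\sum_{n\ge2}\frac1{n!}\sum_{x\in X_n}\sum_g\hbar^{2g-2+n}H_g^G(x)\,t_x .$$
For $s=0$ these are the connected weighted double $b$-Hurwitz numbers with labelled parts. The positive and negative entries of $x$ are the two ramification profiles. At $b=0$ they are the numbers of [HOW], up to normalising factorials. At $b=1$ they count coverings by surfaces that need not be orientable.

We assume $r:=2g-2+n\ge1$ throughout. Define refined numbers $H_{\mathbf k}$, symmetric in $\mathbf k=(k_1,\dots,k_\ell)\in\mathbb Z_{>0}^\ell$, by
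$$H^G_g(x)=\sum_{\ell\ge1}\frac1{\ell!}\sum_{k_1+\dots+k_\ell=r}A_{k_1}\cdots A_{k_\ell}\,H_{\mathbf k}(x).$$

The *walls* in $\{\sum x_i=0\}\subset\mathbb R^n$ are the hyperplanes $x_I:=\sum_{i\in I}x_i=0$, for proper nonempty $I$. They form the *resonance arrangement*. The components of their complement are the *chambers*.

### 1.2 Previous results

* **$b=0$, all $G$.** Hahn, O'Callaghan and Wahl [HOW] prove a tropical correspondence theorem, polynomiality of degree at most $4g-3+n$ in each chamber, and wall-crossing formulae. This builds on [GJV, CJM, HL].
* **$G=e^z$, all $b$.** Chapuy and Dołęga [CD, Theorem 6.6] prove piecewise polynomiality after multiplication by the degree of the cover. This factor was removed by tropical methods in [HM] for $b=1$, and by Fesler, Hahn, Karev and Markwig [FHKM] for all $b$.
* **$G=1/(1-z)$.** The paper [FHKM] tropicalises single monotone $b$-Hurwitz numbers. It also tropicalises refined double monotone numbers, which conjecturally specialise to the Jack ones. For these it obtains polynomiality only on a refinement of the resonance arrangement, and it expects the extra walls to be unnecessary.

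More recently, Mozgovoy [Moz] realised the weighted $b$-Hurwitz numbers on Hilbert schemes, and the tropical theory was extended to leaky and spin Hurwitz numbers [HK, CH]. To my knowledge, neither a correspondence theorem nor a chamber structure was known for general $G$ and $b$.

### 1.3 New results

Let $x\in X_n$. An *$x$-walk* $\gamma$ of length $m$ is a sequence of nonnegative integer heights $0=h_0,h_1,\dots,h_m=0$ whose non-level steps are decorated as follows.

* Exactly $n$ of them are labelled $1,\dots,n$, and step $i$ has increment $x_i$.
* The others are matched in pairs. Each pair consists of a step $-w<0$ and a *later* step $+w$.

The weight $\operatorname{wt}\gamma$ is the product of $\alpha w$ over all pairs and $bh$ over all level steps, where $h$ is the height of the step. Put $\rho(\gamma)=\#\{i\ge1:h_i=0\}$. The heights are at most $\sum_{x_i>0}x_i$, so there are finitely many $x$-walks of each length. With $\mathcal S(z)=\frac{\sinh(z/2)}{z/2}$, set
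$$F(z)=\sum_jF_jz^j=\frac{e^{(s-1/2)bz}}{\mathcal S(z)\mathcal S(\alpha z)},\qquad 
V_k(x)=k!\,[z^{k+2}]\,F(z)\sum_\gamma\frac{\operatorname{wt}\gamma}{\rho(\gamma)}\frac{z^{m(\gamma)}}{(m(\gamma)-1)!}.\tag{1}$$

A *tropical cover of type $(\mathbf k,x)$* is a connected graph $\Gamma$ with ordered vertices $v_1,\dots,v_\ell$, with $n$ labelled ends, and with positive integer edge weights $\omega(e)$, subject to these conditions.

* Bounded edges join distinct vertices and point to the later one.
* End $i$ has weight $|x_i|$ and is incoming exactly when $x_i>0$.
* At each vertex $v$, the list $x(v)$ of incoming weights and negated outgoing weights has sum $0$.
* The genus $g(v_i)=\frac12(k_i+2-\operatorname{val}v_i)$ is nonnegative.

Then $g=\beta_1(\Gamma)+\sum g(v_i)$, where $\beta_1$ is the first Betti number. These are the covers of [HOW], except that vertex genera may be half-integers.

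**Theorem A (correspondence).** *For all $\mathbf k$ and all $x\in X_n$,*
$$H_{\mathbf k}(x)=\sum_{\Gamma\text{ of type }(\mathbf k,x)}\frac{\alpha^{\beta_1(\Gamma)}}{|\operatorname{Aut}\Gamma|}\prod_{i=1}^\ell V_{k_i}(x(v_i))\prod_{e\text{ bounded}}\omega(e).$$
*Moreover, there is a unique expansion $H_{\mathbf k}=\sum_{0\le\nu\le g}\alpha^\nu b^{2g-2\nu}H_{\mathbf k}^{[\nu]}$, over integers $\nu$, with $H^{[\nu]}_{\mathbf k}$ independent of $b$.*

The case $b=0$ is the correspondence theorem of [HOW].

**Theorem B (chamber structure).** *Let $g\ge0$ and let $\mathfrak c$ be a chamber.*

1. *There is a polynomial $P_{\mathbf k,\mathfrak c}(x;s)$ equal to $H_{\mathbf k}(x)$ on all of $X_n\cap\overline{\mathfrak c}$, including the points on walls.*
2. *Each component $P^{[\nu]}_{\mathbf k,\mathfrak c}$ has degree exactly $2g+\ell-1$ in $x$. Its top homogeneous part is positive on $X_n\cap\mathfrak c$.*
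3. *$P_{\mathbf k,\mathfrak c}(-x;s)=(-1)^{2g+\ell-1}P_{\mathbf k,\mathfrak c}(x;1-s)$.*

*Consequently, for every $G$, the function $H^G_g$ is a polynomial $P^G_{g,\mathfrak c}$ on $X_n\cap\overline{\mathfrak c}$. Its degree is at most $4g-3+n$, with equality if $A_1\ne0$, and*
$$P^G_{g,\mathfrak c}(-x;s)=(-1)^{2g-1}P^{1/G}_{g,\mathfrak c}(x;1-s).$$

Taking $G=1/(1-z)$ shows that monotone double $b$-Hurwitz numbers have the chamber structure expected in [FHKM].

**Theorem C**, stated in §6, is a quadratic wall-crossing formula for all $G$, $b$ and $g$. It is a recursion within a class of counts that is larger than the class of Hurwitz numbers. We do not treat the elliptic targets of [HOW].

The algebraic input is the Lax operator of Nazarov and Sklyanin [NS]. Its expansion into paths with paired steps is due to Moll [Mol]; see also [CDM, BD]. The use of flow polytopes and Ehrhart reciprocity follows [CJM, AB].

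The argument of [HOW] relies on polynomial vertex multiplicities, and the $V_k$ are not polynomial (§7). We therefore take the logarithm of the Lax resolvent and regard each path as part of the graph. The heights of the path then become flows, and the weights become polynomial again.

## 2. Proof of Theorem A

For $d>0$, let $\mathfrak a_{-d}$ be multiplication by $p_d$ and let $\mathfrak a_d=\alpha d\,\partial/\partial p_d$. Put $\mathfrak a_0=0$ and $L_{ij}=\mathfrak a_{i-j}+bj\,\delta_{ij}$ for $i,j\ge1$. Define the series in $u^{-1}$
$$C(u)=u^{-1}\sum_{i,j\ge1}\mathfrak a_{-i}\,\big((u-L)^{-1}\big)_{ij}\,\mathfrak a_j .$$
The theorem of Nazarov and Sklyanin [NS, §6, Theorem 2] states that
$$(1-C(u))J_\lambda=\frac{u+\ell(\lambda)}u\prod_{i=1}^{\ell(\lambda)}\frac{u+i-1-\alpha\lambda_i}{u+i-\alpha\lambda_i}\;J_\lambda .$$
By telescoping along rows, this eigenvalue equals
$$\prod_{\square\in\lambda}\frac{(u-c-\alpha)(u-c+1)}{(u-c)(u-c-b)},\qquad c=c(\square).$$

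Put $M=C/(1-C)$ and
$$Q(u)=\sum_{m\ge2}Q_mu^{-m}=-\log(1-C)=\log(1+M).\tag{2}$$
Then $mQ_m$ has eigenvalue $\sum_\square\big((c+\alpha)^m+(c-1)^m-c^m-(c+b)^m\big)$. Hence $\sum_m Q_mz^m/(m-1)!$ has eigenvalue
$$(e^{\alpha z}-1)(1-e^{-z})\sum_\square e^{zc}=\frac{\alpha z^2}{F(z)}\sum_\square e^{z(c+sb)}.$$
Let $D_k$ be the operator with eigenvalue $\sum_\square(c+sb)^k$ on $J_\lambda$. We obtain
$$\alpha D_k=\sum_{m=2}^{k+2}\frac{k!\,F_{k+2-m}}{(m-1)!}\,Q_m.\tag{3}$$

Let $\Omega=\sum_\lambda J_\lambda(p)J_\lambda(q)/j_\lambda=\exp\sum_d p_dq_d/(\alpha d)$ be the Cauchy kernel. For a degree-preserving operator $O$ in the variables $p$, define its symbol, with symmetric coefficients $\langle O\rangle_x$, by
$$\sigma(O)=\Omega^{-1}O(\Omega)=\sum_n\frac1{n!}\sum_{x\in X_n}\langle O\rangle_x\,t_x .$$
We read products from right to left. By Wick's theorem, the symbol of a product of $\mathfrak a$'s is a sum over partial pairings of factors $\mathfrak a_{-w}$ with later factors $\mathfrak a_w$, where $w>0$. A pair contributes $\alpha w$, and an unpaired $\mathfrak a_d$ contributes $t_d$.

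By definition, $C(u)$ is a sum over *excursions*: walks from $0$ to $0$ with positive intermediate heights. A step $d\neq0$ contributes $u^{-1}\mathfrak a_d$, and a level step at height $h$ contributes $u^{-1}bh$. Level steps at height $0$ have weight zero. So $M=\sum_{\rho\ge1}C^\rho$ is the same sum over all nonempty nonnegative walks from $0$ to $0$, and $Q=\sum_\rho C^\rho/\rho$ is that sum weighted by $1/\rho(\gamma)$. Wick's theorem and (3) now give
$$\langle\alpha D_k\rangle_x=V_k(x).\tag{4}$$

Give $b$ weight $1$ and $\alpha$ weight $2$. The weight $\operatorname{wt}\gamma$ of an $x$-walk of length $m$ is homogeneous of weight $m-n$. The coefficient of $z^{2i}$ in $\log(\mathcal S(z)\mathcal S(\alpha z))$ is a rational multiple of $\alpha^{2i}+(-1)^{2i}$. This is a power sum of the roots of $T^2-bT-\alpha$. So $F_j$ is a polynomial in $\alpha,b$ of weight $j$, and $V_k(x)$ is one of weight $k+2-n$. In particular $V_k(x)=0$ for $n>k+2$.

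For a product $O_\ell\cdots O_1$, let $\langle O_\ell,\dots,O_1\rangle^\circ_x$ be the contribution of the pairings that connect all $\ell$ factors. These are the cumulants of $\sigma$, so they are symmetric when the $O_i$ commute. Since $\tau=\exp(\sum\hbar^kA_kD_k)\,\Omega$, the exponential formula gives
$$H_{\mathbf k}(x)=\alpha\,\langle D_{k_\ell},\dots,D_{k_1}\rangle_x^\circ .\tag{5}$$

Write each $D_{k_i}$ in normal order using (4), and apply Wick's theorem. A connected pairing is a tropical cover with a numbering of the half-edges at each vertex. Forgetting these numberings turns $\prod_i 1/(\operatorname{val}v_i)!$ into $1/|\operatorname{Aut}\Gamma|$. Each vertex contributes $V_{k_i}/\alpha$ and each bounded edge contributes $\alpha\,\omega(e)$. The total power of $\alpha$ is $1-\ell+\#\{\text{bounded edges}\}=\beta_1(\Gamma)$. This proves the formula.

Each summand has weight $2\beta_1+\sum2g(v_i)=2g$, which gives the stated expansion. It is unique because the polynomials $(1+b)^\nu b^{2g-2\nu}$ vanish to distinct orders at $b=0$. ∎

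Combining (3) and (5), we record
$$H_{\mathbf k}(x)=\alpha^{1-\ell}\sum_{2\le m_i\le k_i+2}\ \prod_{i=1}^\ell\frac{k_i!\,F_{k_i+2-m_i}}{(m_i-1)!}\ \langle Q_{m_\ell},\dots,Q_{m_1}\rangle^\circ_x .\tag{6}$$

## 3. Diagrams and flows

### 3.1 Known facts on flows

Let $\Gamma=(V,E)$ be a connected acyclic directed graph. For $f\in\mathbb R^E$, let $(\partial f)_v$ be the outflow minus the inflow at $v$. Then $\partial$ maps onto $\mathbb R^V_0=\{a:\sum a_v=0\}$. Write $a_U=\sum_{v\in U}a_v$.

The cone $K=\partial(\mathbb R_{\ge0}^E)$ is cut out by the inequalities $a_U\ge0$, where $U$ runs over the sets with no entering edge. A *tope* is a component of the complement in $\mathbb R^V_0$ of all hyperplanes $a_U=0$ with $\emptyset\ne U\subsetneq V$. For a monomial $w(f)=\prod_e w_e(f_e)$ and an integral $a$, put
$$\Phi(a)=\sum_{f\in\mathbb Z_{\ge0}^E,\ \partial f=a}w(f).$$

**(P1) Polynomiality** [St, SV]. On each tope $T$, the function $\Phi$ is a polynomial $\Phi_T$ of degree at most $\deg w+\beta_1(\Gamma)$. If $T\subset K$, then $\Phi=\Phi_T$ on $\overline T$. Otherwise $T\cap K=\emptyset$ and $\Phi_T=0$.

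**(P2) Weighted Ehrhart theory** (see [AB, §4]). If $a$ lies in the interior of $K$, then $\Phi(ta)$ is a polynomial in the integer $t\ge1$. Its coefficient of $t^{\deg w+\beta_1}$ is the integral of $w$ over the polytope $\{f\ge0:\partial f=a\}$. Its value at $t=-1$ is
$$(-1)^{\deg w+\beta_1}\sum_{f\in\mathbb Z^E_{>0},\ \partial f=a}w(f).$$

**(P3) Paradan's formula** ([P, Theorem 5.2]; see also [BoV, BeV]). Let $T_\pm$ be adjacent topes separated by $a_U=0$, with $a_U>0$ on $T_+$. If one of the induced graphs $\Gamma[U]$, $\Gamma[U^c]$ is disconnected, then $\Phi_{T_+}=\Phi_{T_-}$. Otherwise, for integral $a$ with $a_U>0$,
$$\Phi_{T_+}(a)-\Phi_{T_-}(a)=\sum_y\prod_{e\text{ leaving }U}w_e(y_e)\prod_{e\text{ entering }U}\big(-w_e(-y_e)\big)\ \Phi^{\Gamma[U]}_{T_1}(a|_U-y)\,\Phi^{\Gamma[U^c]}_{T_2}(a|_{U^c}+y).$$
Here the integers $y_e$ have sum $a_U$, with $y_e\ge0$ on leaving edges and $y_e\ge1$ on entering edges. Each $y_e$ is subtracted at the endpoint of $e$ in $U$ and added at its endpoint in $U^c$. The topes $T_1,T_2$ contain the two restrictions of a relative interior point of the common facet.

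We get polynomials rather than quasi-polynomials because incidence matrices are totally unimodular. The weighted forms of (P1) and (P3) follow from the case $w=1$. Indeed, replacing $e$ by $m$ parallel edges produces the weight $\binom{f_e+m-1}{m-1}$, and these weights span all polynomials in $f_e$.

### 3.2 Diagrams

A *pattern* $\mathfrak s$ consists of a finite set of *ordinary legs* and an ordered list of $N\ge1$ *spines*. Each spine carries a variable $u$, with repetitions allowed. It also has two extremities, an entry and an exit, each declared open or closed. The *legs* of $\mathfrak s$ are the ordinary legs and the open extremities. We assume there are at least two legs.

A *diagram* of pattern $\mathfrak s$ is built as follows.

* Each spine becomes a directed path with at least one node. All nodes are totally ordered, first by spine and then along the path.
* An open entry is attached to the first node of its spine, and an open exit to the last.
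* The ordinary legs are attached to distinct nodes.
* The nodes without an ordinary leg are matched in pairs by edges called *chords*, directed towards the later node.

A diagram is an acyclic graph. Let $x$ be a vector indexed by the legs, with sum $0$. Let $a(x)_v$ be the sum of the $x_i$ over the legs attached at $v$. A *flow* for $x$ is an $f\ge0$ with $\partial f=a(x)$. Put
$$W(f)=\prod_{\text{chords}}\alpha f_e\prod_{\text{spine edges}}\frac1{u_e-bf_e},\qquad Z^{\mathfrak s}(x)=\sum_{\Gamma\text{ connected}}\ \sum_{f\text{ integral flow}}W(f),$$
where $u_e$ is the variable of the spine containing $e$.

All statements about these series are meant coefficientwise in the $u^{-1}$. Each coefficient involves finitely many diagrams and finitely many monomials $w(f)$. Each such monomial is divisible by every chord variable. Walls and chambers for $x$ are defined as in §1.1.

**Lemma 1.** *Let $\Gamma$ be a connected diagram, $w$ such a monomial, and $x$ an integral point on no wall. If $a(x)$ is not in the interior of $K$, then $\Phi(a(x))=0$. Moreover, $\Phi(a(x))=\Phi_T(a(x))$ for every tope $T$ with $a(x)\in\overline T$.*

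*Proof.* If $a(x)\notin K$, there are no flows. If $a(x)$ is on the boundary of $K$, some proper nonempty $U$ has no entering edge and satisfies $a(x)_U=0$. Every flow then vanishes on all edges between $U$ and $U^c$.

As $x$ is on no wall, one of $U,U^c$ carries no legs. On that set the flow is a nonnegative circulation in an acyclic graph, so it is zero. Every node of that set lies on a chord, so $w(f)=0$.

The second claim is (P1) if $T\subset K$. Otherwise $a(x)$ is not interior to $K$, and both sides vanish. ∎

On a chamber $\mathfrak c$ each $a(x)_U$ has constant sign, possibly zero. So $a(\mathfrak c)$ lies in the closure of one tope. By Lemma 1, $Z^{\mathfrak s}$ agrees on $\mathfrak c$ with a polynomial $Z^{\mathfrak s}_{\mathfrak c}$.

**Lemma 2.** *Fix $\eta\in\mathfrak c$. For integral $x\in\overline{\mathfrak c}$,*
$$Z^{\mathfrak s}_{\mathfrak c}(x)=\sum_{(\Gamma,f)}W(f).$$
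*The sum is over all diagrams $\Gamma$, connected or not, and all integral flows $f$ for $x$ that satisfy*
$$a(\eta)=\partial\varphi\ \text{ for some real }\varphi\text{ with }\varphi_e\ge0\text{ whenever }f_e=0.\tag{$*$}$$

*Proof.* Condition $(*)$ holds if and only if $x+\varepsilon\eta$ admits a real flow for small $\varepsilon>0$. In one direction take $f+\varepsilon\varphi$. In the other, given such a flow $f'$, take $\varphi=(f'-f)/\varepsilon$. Since $x+\varepsilon\eta\in\mathfrak c$, condition $(*)$ is equivalent to $a(\mathfrak c)\subset K$, and it does not depend on $f$.

Let $\Gamma$ be connected. If $a(\mathfrak c)\subset K$, then $a(\overline{\mathfrak c})\subset\overline T$ for some tope $T\subset K$, and (P1) applies. Otherwise $a(\mathfrak c)$ misses $K$, and $\Gamma$ contributes zero to both sides.

Let $\Gamma$ be disconnected and suppose $(*)$ holds. Then all legs lie in one component. Any other component has zero flow and contains a chord, so $W(f)=0$. ∎

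### 3.3 Closed patterns

Take the pattern with ordinary legs $1,\dots,n$, spine variables $u_1,\dots,u_N$, and all extremities closed. For $x\in X_n$,
$$\langle M(u_N)\cdots M(u_1)\rangle_x=\frac1{u_1\cdots u_N}\sum_{\text{all }\Gamma}\ \sum_fW(f).\tag{7}$$
This restates Wick's expansion. The nodes are the non-level steps and the chords are the pairs. The flow on a spine edge is the height $h$ between two consecutive non-level steps. Summing over the number of level steps between them gives $(1-bh/u)^{-1}$. Finally, each node contributes $u^{-1}$, and each spine has one more node than it has edges.

Off the walls, disconnected diagrams contribute nothing, as in Lemma 2. So by (2), the series $\langle Q(u_\ell)\cdots Q(u_1)\rangle_x$ agrees on $\mathfrak c$ with the polynomial
$$\mathcal P_{\mathfrak c}(x)=\sum_{N_1,\dots,N_\ell\ge1}\ \prod_{i=1}^\ell\frac{(-1)^{N_i-1}}{N_i\,u_i^{N_i}}\ Z_{\mathfrak c}^{\mathfrak s(N_1,\dots,N_\ell)}(x).\tag{8}$$
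Here $\mathfrak s(N_1,\dots,N_\ell)$ is the closed pattern with $N_1$ spines carrying $u_1$, followed by $N_2$ spines carrying $u_2$, and so on.

## 4. Polynomiality on closed chambers

Write $[S]$ for the indicator function of a set $S$.

**Lemma 3.** *Let $K'$ be a polyhedral cone, and let $v_j$, for $j\in\mathbb Z/\rho$, be vectors with sum zero. Then*
$$\sum_{Y\subsetneq\mathbb Z/\rho}(-1)^{\rho-1-|Y|}\,[K'+\operatorname{cone}(v_j:j\in Y)]=[K'+\operatorname{span}(v_j:j\in\mathbb Z/\rho)].$$

*Proof.* A point of $\mathbb R^\rho/\mathbb R(1,\dots,1)$ has a unique representative with minimal coordinate $0$. It lies in $C_Y=\operatorname{cone}(e_j:j\in Y)$ exactly when $Y$ contains the support of this representative. That support is a proper subset, so $\sum_{Y\subseteq\mathbb Z/\rho}(-1)^{|Y|}[K'\times C_Y]=0$.

Linear relations among indicator functions of polyhedra are preserved under taking linear images [Ba, Chapter 3]. Apply the map $(k,z)\mapsto k+\sum z_jv_j$. The term $Y=\mathbb Z/\rho$ becomes $K'+\operatorname{span}(v_j)$, and the identity follows. ∎

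**Proposition 4.** *For $x\in X_n\cap\overline{\mathfrak c}$, we have $\mathcal P_{\mathfrak c}(x)=\langle Q(u_\ell),\dots,Q(u_1)\rangle^\circ_x$.*

*Proof.* Fix $\boldsymbol\rho=(\rho_1,\dots,\rho_\ell)$ with all $\rho_i\ge1$. A term of the Wick expansion of $\langle C(u_\ell)^{\rho_\ell}\cdots C(u_1)^{\rho_1}\rangle_x$ consists of excursions $(i,j)$, for $1\le j\le\rho_i$, with labelled and paired steps. Join two excursions when they share a pair, and join each label to its excursion. This gives a set partition $\Pi$ of the excursions and labels. Let $\operatorname{wt}\Pi$ be the sum of all terms with partition $\Pi$. We use two observations.

(a) If $\operatorname{wt}\Pi\ne0$, every block contains a label. Indeed, the earliest step of a block goes up and so cannot be paired.

(b) The sum $\operatorname{wt}\Pi$ is a product over blocks. The factor of a block depends only on its labels and on how many excursions it has for each $i$. So $\operatorname{wt}\Pi$ is unchanged when the indices $j$ are rotated cyclically for a fixed $i$.

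Call $\Pi$ *linked* if merging all excursions with the same $i$ leaves a single block. Since $Q=\sum C^\rho/\rho$,
$$\langle Q(u_\ell),\dots,Q(u_1)\rangle^\circ_x=\sum_{\boldsymbol\rho}\frac1{\rho_1\cdots\rho_\ell}\sum_{\Pi\text{ linked}}\operatorname{wt}\Pi.\tag{9}$$

Now evaluate (8) by Lemma 2. If $W(f)\ne0$, the edges with zero flow are spine edges, and deleting them cuts the spines into excursions. So a pair $(\Gamma,f)$ amounts to a configuration of excursions as above, together with sets $Y_i\subseteq\{1,\dots,\rho_i-1\}$. Here $j\in Y_i$ means that a zero edge runs from $(i,j)$ to $(i,j+1)$. We have $N_i=\rho_i-|Y_i|$.

Work in the vector space with basis the blocks of $\Pi$. Let $B(i,j)$ be the block of $(i,j)$, and put
$$v_{ij}=B(i,j)-B(i,j+1)\quad(j\in\mathbb Z/\rho_i),\qquad\bar\eta=\sum_B\Big(\sum_{\text{labels }l\in B}\eta_l\Big)B .$$
In $(*)$ the values of $\varphi$ on edges with positive flow are unrestricted, and these edges connect each block. So $(*)$ says that $\bar\eta$ lies in $K_Y=\operatorname{cone}(v_{ij}:1\le i\le\ell,\ j\in Y_i)$. Therefore
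$$\mathcal P_{\mathfrak c}(x)=\sum_{\boldsymbol\rho}\sum_\Pi\operatorname{wt}\Pi\sum_{Y_i\subseteq\{1,\dots,\rho_i-1\}}\ \prod_i\frac{(-1)^{\rho_i-1-|Y_i|}}{\rho_i-|Y_i|}\ [K_Y](\bar\eta).$$

By (b) we may average over cyclic rotations. A proper subset $Y_i\subsetneq\mathbb Z/\rho_i$ lies in exactly $\rho_i-|Y_i|$ of the $\rho_i$ rotations of $\{1,\dots,\rho_i-1\}$. So the inner sum may be replaced by
$$\frac1{\rho_1\cdots\rho_\ell}\sum_{Y_i\subsetneq\mathbb Z/\rho_i}\ \prod_i(-1)^{\rho_i-1-|Y_i|}\,[K_Y](\bar\eta)=\frac{[\operatorname{span}(v_{ij})](\bar\eta)}{\rho_1\cdots\rho_\ell}.$$
The equality is Lemma 3, applied once for each $i$.

The vector $\bar\eta$ lies in this span exactly when $\eta$ sums to zero on each merged block. By (a), and because $\eta$ lies on no wall, this happens exactly when $\Pi$ is linked. We obtain (9). ∎

Proposition 4 and (6) prove Theorem B(1).

## 5. Degree and reciprocity

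Consider a connected diagram of a closed pattern with $N$ spines and $e$ chords. It has $n+2e$ nodes and $n+2e-N$ spine edges. A term of $W/(u_1\cdots u_N)$ has the form $\alpha^eb^jw(f)$ times a monomial of some degree $R$ in the $u^{-1}$. These quantities satisfy
$$\beta_1=e-N+1,\qquad\deg w=e+j,\qquad R=n+2e+j.$$
Hence
$$\deg w+\beta_1=R-n-N+1.\tag{10}$$

**Proof of Theorem B(2).** In (6) and (8) we have $R=\sum m_i\le r+2\ell$ and $N=\sum N_i\ge\ell$. By (P1) and (10), the degree is at most $r+\ell-n+1=2g+\ell-1$.

Only the terms with all $m_i=k_i+2$ and all $N_i=1$ can reach this degree. They carry the factor $\alpha^{1-\ell}\prod(k_i+1)^{-1}$, and they contribute to the component $\nu=e-\ell+1=\beta_1$. Let $x\in X_n\cap\mathfrak c$. By Lemma 1 and (P2), the top part of each such term is nonnegative at $x$. It is positive if the diagram has a strictly positive real flow.

So it suffices to find, for each integer $0\le\nu\le g$, a connected diagram with three properties:

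* $\beta_1=\nu$;
* it has a strictly positive real flow;
* it has $\ell$ spines, of which the $i$-th has between $2$ and $k_i+2$ nodes.

The remaining powers of $u_i^{-1}$ then come from expanding $1/(u_i-bf_e)$ on an edge of that spine.

Start with one spine. On it place first the positive legs, then $\nu$ pairs of consecutive nodes joined by chords, and then the negative legs. Give the chords a small positive flow. All spine edges then have positive flow.

This spine has $n-2+2\nu\le r$ interior nodes. Divide them into $\ell$ consecutive groups, possibly empty, the $i$-th of size at most $k_i$. At each boundary between groups, subdivide the spine by two new nodes and declare the edge between them a chord. This breaks the spine into $\ell$ spines of the required sizes. It preserves $\beta_1=\nu$ and the positivity of the flow. ∎

**Proof of Theorem B(3).** Let $x\in X_n\cap\mathfrak c$. By (P2) and (10), the chamber polynomial of a term $(\Gamma,w)$ takes at $-x$ the value
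$$(-1)^{R-n-N+1}\sum_{f>0}w(f),$$
where the sum is over strictly positive integral flows for $x$. This also holds when $a(x)$ is not interior to $K$. In that case there is no strictly positive flow, and by Lemma 1 the polynomial vanishes on the line through $x$.

A flow is strictly positive exactly when all its chords have positive flow and each spine is a single excursion. So, in total degree $R$, the chamber polynomial of $\langle M(u_N)\cdots M(u_1)\rangle$ takes at $-x$ the value
$$(-1)^{R-n-1}\big\langle(-C(u_N))\cdots(-C(u_1))\big\rangle_x .$$
The substitution $M\mapsto-C$ sends $Q=\log(1+M)$ to $\log(1-C)=-Q$. Hence the coefficient of $\prod u_i^{-m_i}$ in $\mathcal P_{\mathfrak c}$ is multiplied by $(-1)^{\sum m_i-n-1+\ell}$ under $x\mapsto-x$.

Since $\mathcal S$ is even, $(-1)^mF_{k+2-m}(s)=(-1)^kF_{k+2-m}(1-s)$. Substituting in (6) gives the claim, with sign $(-1)^{r-n-1+\ell}=(-1)^{2g+\ell-1}$. ∎

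The final assertions of Theorem B follow. We have $\ell\le r$, with equality only for $\mathbf k=(1,\dots,1)$, and $2g+r-1=4g-3+n$. Replacing $G$ by $1/G$ negates every $A_k$.

## 6. Wall-crossing

By (6), (8) and Proposition 4, each $P_{\mathbf k,\mathfrak c}$ is a finite linear combination of coefficients of the $Z^{\mathfrak s}_{\mathfrak c}$. The combination is explicit and does not depend on $\mathfrak c$. It therefore suffices to compute the wall-crossing of the $Z^{\mathfrak s}$.

Let $\mathfrak s$ be any pattern. Let $\mathfrak c_\pm$ be adjacent chambers separated by $x_I=0$, with $x_I>0$ on $\mathfrak c_+$. Let $\xi$ be a relative interior point of their common facet.

A *splitting* consists of an integer $p\ge0$ and a subdivision of each spine into one or more consecutive pieces, coloured alternately $1$ and $2$. Both colours must occur in the pattern. A piece containing an open extremity of $\mathfrak s$ must have colour $1$ exactly when that extremity is in $I$. The *cuts* are the subdivision points together with $p$ numbered *chord cuts*. We require at least one cut.

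For $i=1,2$, the pieces of colour $i$, with their inherited order and variables, form a pattern $\mathfrak s_i$. Its old legs are those in $I_1=I$ or $I_2=I^c$ respectively. It has one new leg for each cut: an open extremity for each subdivision point, and an ordinary leg for each chord cut.

Let $\mathfrak c_i$ be the chamber of $\mathfrak s_i$ in which the old coordinates are close to $\xi|_{I_i}$ and the new coordinates are small and negative. Explicitly, consider a proper nonempty set of legs whose set of old legs is $J$. On $\mathfrak c_i$ its sum is
$$\text{negative if }J=\emptyset,\qquad\text{positive if }J=I_i,\qquad\text{of the sign of }\xi_J\text{ otherwise.}\tag{11}$$

For a cut $e$ and an integer $y\ge0$, put
$$\kappa_e(y)=\begin{cases}\alpha y&\text{for a chord cut},\\ 1/(u_e-by)&\text{where colour 1 is followed by colour 2},\\ -\mathbf 1_{y\ge1}/(u_e+by)&\text{where colour 2 is followed by colour 1}.\end{cases}$$

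**Theorem C (wall-crossing).** *For integral $x$ with $x_I>0$,*
$$Z^{\mathfrak s}_{\mathfrak c_+}(x)-Z^{\mathfrak s}_{\mathfrak c_-}(x)=\sum_{\text{splittings}}\frac1{p!}\sum_{\substack{y\in\mathbb Z_{\ge0}^{\text{cuts}}\\ \sum y_e=x_I}}\ \prod_e\kappa_e(y_e)\ Z^{\mathfrak s_1}_{\mathfrak c_1}(x|_I,-y)\ Z^{\mathfrak s_2}_{\mathfrak c_2}(x|_{I^c},y).$$

Define the order of a coefficient as the number of spines plus its degree in the $u^{-1}$. A coefficient of order $R$ on the left involves only pairs of positive orders with $R_1+R_2\le R$ on the right. So the formula is recursive.

*Proof.* Fix a connected diagram $\Gamma$ of $\mathfrak s$ and a monomial $w$ of $W$. Choose a generic $\theta\in\mathbb R_0^V$ that is negative at every node without legs. Choose $\zeta$ with total sum zero and $\zeta_I>0$. For $0<\varepsilon\ll t_0\ll1$, consider the segment
$$a^t=a(\xi+t\zeta)+\varepsilon\theta,\qquad|t|\le t_0 .$$
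Its endpoints lie in topes $T_\pm$ whose closures contain $a(\mathfrak c_\pm)$. By Lemma 1, the contribution of $(\Gamma,w)$ to the left side is $(\Phi_{T_+}-\Phi_{T_-})(a(x))$.

The segment meets exactly those hyperplanes $a_U=0$ for which the set of legs attached to $U$ is $I$, after replacing $U$ by its complement if necessary. For such $U$ we have $a^t_U=t\zeta_I+\varepsilon\theta_U$. So these hyperplanes are crossed once each, at distinct times, from negative to positive. Apply (P3) at each crossing. Only those $U$ with $\Gamma[U]$ and $\Gamma[U^c]$ connected contribute.

Colour $U$ by $1$ and $U^c$ by $2$, and number the $p$ chords between them. This yields a splitting, together with connected diagrams $\Gamma[U]$ of $\mathfrak s_1$ and $\Gamma[U^c]$ of $\mathfrak s_2$. Conversely, a splitting and two such diagrams glue to a unique pair $(\Gamma,U)$ with numbered chords. The direction of each glued chord is determined by the total order of the nodes. The numbering accounts for the factor $1/p!$.

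Summed over the monomials $w$, the edge factors in (P3) are the $\kappa_e$. For a chord, both directions give the same factor, because $-\alpha(-y)=\alpha y$ and this vanishes at $y=0$.

It remains to identify the topes $T_1,T_2$. At the crossing time, let $\emptyset\neq U'\subsetneq U$ carry the set of old legs $J\subseteq I$.

* If $J=\emptyset$, then $a^t_{U'}=\varepsilon\theta_{U'}<0$.
* If $J=I$, then $a^t_{U'}=-a^t_{U\setminus U'}>0$.
* Otherwise $a^t_{U'}$ has the sign of $\xi_J$.

Comparison with (11) shows that $a(\mathfrak c_1)\subset\overline{T_1}$ for the diagram $\Gamma[U]$. By Lemma 1, the polynomial $\Phi^{\Gamma[U]}_{T_1}\circ a$ is the contribution of $\Gamma[U]$ to $Z^{\mathfrak s_1}_{\mathfrak c_1}$. The same argument applies to $U^c$. Summing over $\Gamma$, $w$ and $U$ proves the formula. ∎

## 7. Examples

We take $s=0$.

**Known cases.** At $b=0$, the operator $D_k$ is the operator $\mathcal G_{k+1}$ of [HOW]. Normally ordered expansions are unique, so (4) identifies $V_k(x)$ with their multiplicity
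$$k!\,[z^{k+2-n}]\,\frac{\prod_i\mathcal S(x_iz)}{\mathcal S(z)^2},$$
after removing the factor $A_k$. For $G=e^z$ and any $b$, only $V_1$ occurs. Formula (1) gives $V_1=1$ at trivalent vertices and $V_1(d,-d)=b(d-1)/2$ at bivalent ones.

**The multiplicities are not polynomial.** Let $x_1,x_2>0>x_3,x_4$ and $d=x_1+x_2$. Off the walls, six orders of the four steps stay nonnegative. Their intermediate heights add up to $10d+2|x_1+x_3|+2|x_1+x_4|$. Hence
$$V_3(x)=\frac b2\big(5d-6+|x_1+x_3|+|x_1+x_4|\big).$$
So for $b\neq0$ a single vertex already has nontrivial wall-crossing.

By Theorem B(1) this formula also holds on the walls, giving $V_3(1,1,-1,-1)=2b$. As a check, $J_{(2)}=p_1^2+\alpha p_2$ and $J_{(1,1)}=p_1^2-p_2$ have $D_3$-eigenvalues $\alpha^3$ and $-1$. The coefficient of $p_1^2$ in $D_3\,p_1^2$ is therefore $\alpha b$. This equals $\frac\alpha2V_3(1,1,-1,-1)$, as (4) requires, since $V_3(1,-1)=0$.

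**The classical lower degree bound fails.** For $b=0$ and $G=e^z$, the chamber polynomials have no terms of degree below $2g-3+n$ [J]. For $g=\frac32$ and $n=2$, Theorem A gives
$$H_{(1,1,1)}(d,-d)=\frac{b^3d^2(d-1)^3}8+\alpha b\left(\frac{d(d-1)(d^3-d)}{12}+\frac12\sum_{w=1}^{d-1}(w-1)w^2(d-w)\right).$$
Its linear term is $\alpha b\,d/60$, although $2g-3+n=2$. Thus the lower bound has no verbatim extension to $b\ne0$.
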